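\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{graphicx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Set}{\textnormal{\textsc{Set}}}
\newcommand{\Parity}{\textnormal{\textsc{Parity}}}
\newcommand{\Verify}{\textnormal{\textsc{Verify}}}
\renewcommand{\paragraph}[1]{\par\vspace{0.15cm}\noindent\textbf{#1}}

\title{The Update Complexity of External Memory Planar Point Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the update cost of dynamic planar point location in external memory. For subdivisions with $N$ edges and faces of constant size, Iacono, Karsin and Koumoutsos used buffering to obtain $O((\log_B N)/B^{1-\epsilon})$ amortized I/Os per update, where $B$ is the block size. We prove that buffering gives no asymptotic gain once the restriction on faces is dropped. For $\log^{\Omega(1)}N\le B\le N^{o(1)}$ and internal memory $N^{1-\Omega(1)}$, updates need $\Omega(\log_B N)$ amortized I/Os, even if a query may take $N^{0.99}$ I/Os and even if the subdivision is monotone. More generally, with faces of $k$ edges and query cost $t_q$ the bound is $\Omega(\log_B(k/t_q))$, as soon as $k/t_q$ exceeds a fixed power of $B$. The lower bound is unconditional, holds in the cell-probe model, and allows randomization. We give a matching data structure for unrestricted faces and $B\ge\log^2N$. Thus identifying the face that contains a point is strictly harder than vertical ray-shooting, the problem through which it is usually solved.
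\end{abstract}

\section{Introduction}

In \emph{dynamic planar point location} we maintain a connected polygonal subdivision $\Pi$ of the plane, with at most $N$ edges, while edges are inserted and deleted. A query asks which face contains a given point. The usual solution has two steps. A \emph{vertical ray-shooting} query finds the edge directly above the point, and a second structure, which stores the boundary of every face, turns this edge into a face. In internal memory the second step is a routine use of balanced trees, so research has concentrated on the first.

We work in the External Memory model~\cite{AV88}, which describes data sets, such as large maps, that reside on disk. The disk is accessed in blocks of $B$ words, the internal memory holds $M$ words, and the cost is the number of block accesses (I/Os). Here a structure can collect updates in buffers and handle many of them with one I/O. Ray-shooting is known to benefit from this. We show that point location as a whole cannot, whichever way it is solved.

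\subsection{Previous Work}

\paragraph{RAM Model.} Chan and Nekrich~\cite{CN15} came within $\log\log N$ factors of logarithmic query and update time, and Nekrich~\cite{N21} obtained $O(\log N)$ for both. So in internal memory point location has the same bounds as a comparison-based dictionary.

\paragraph{External Memory Model} (see Table~\ref{tab:results}). Agarwal, Arge, Brodal and Vitter~\cite{AABV99} gave a structure for monotone subdivisions. Arge and Vahrenhold~\cite{AV04} handled general segments, and Arge, Brodal and Rao~\cite{ABR12} reduced the update cost of ray-shooting to $O(\log_BN)$. Munro and Nekrich~\cite{MN19} brought the query cost close to $\log_BN$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\resizebox{\linewidth}{!}{
\begin{tabular}{|c|c|l|l|c|}
\hline
Reference & Space & Query Time & Update Time & \\
\hline
Agarwal et al.~\cite{AABV99} & $O(N)$ & $O(\log_B^2N)$ & $O(\log_B^2N)$ & M\\
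Arge and Vahrenhold~\cite{AV04} & $O(N)$ & $O(\log_B^2N)$ & $O(\log_B^2N)$ & R\\
Arge et al.~\cite{ABR12} & $O(N)$ & $O(\log_B^2N)$ & $O(\log_BN)$ & R\\
Munro and Nekrich~\cite{MN19} & $O(N)$ & $O(\log_BN\log^3\log_BN)$ & $O(\log_BN\log^2\log_BN)$ & R\\
Iacono et al.~\cite{IKK19} & $O(N)$ & $O(\log_B^2N)$ & $O((\log_BN)/B^{1-\epsilon})$ & R\\
\hline
Theorem~\ref{thm:main} & any & $N^{1-\Omega(1)}$ & $\Omega(\log_BN)$ & M, C\\
Theorem~\ref{thm:upper} & $O(N)$ & $O(\log_B^2N)$ & $O(\log_BN)$ & C\\
\hline
\end{tabular}}
\caption{Bounds in external memory; update bounds are amortized. R marks bounds for vertical ray-shooting, M for point location in monotone subdivisions, and C for point location in connected subdivisions. The last two rows assume $\log^2N\le B\le N^{o(1)}$, $B^2\le M\le N^{1-\Omega(1)}$ and words of $\Theta(\log N)$ bits.}
\label{tab:results}
\end{table}

\paragraph{Fast Updates in External Memory.} Dictionaries admit $O(\log_BN)$ queries together with $O((\log_BN)/B^{1-\epsilon})$ amortized updates~\cite{BF03}, which is typically far below one I/O per update. Iacono, Karsin and Koumoutsos~\cite{IKK19} obtained this update bound for ray-shooting, and hence for point location when all faces have constant size. They conjectured that the two dictionary bounds are the right bounds for dynamic planar point location. Their structure gives no fast updates for subdivisions with large faces.

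\paragraph{Lower Bounds.} Building on the chronogram method of Fredman and Saks~\cite{FS89}, Husfeldt, Rauhe and Skyum~\cite{HRS96} showed that point location in monotone subdivisions needs $\Omega(\log N/\log\log N)$ time per operation; see also~\cite{HF98} for connectivity. This bounds the slower of queries and updates, so it does not exclude very fast updates with polylogarithmic queries. Neither do the bounds for buffered dictionaries~\cite{BF03,VZ10,IP12}.

The closest earlier work is by P\v{a}tra\c{s}cu and Thorup~\cite{PT11}. For dynamic connectivity in general graphs and cells of $O(\log N)$ bits, they proved that update time $o(\log N)$ forces query time $N^{1-o(1)}$. We borrow their idea of using updates to pack many questions into few queries. Their instances are made of random maps and permutations and are far from planar, and their bounds are not stated for cells as large as a block.

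\subsection{Our Results}

Our lower bound needs only \emph{same-face queries}, which ask whether two points lie in the same face. Two ordinary queries answer such a query, however the faces are named. Let $b\ge\log N$ be the number of bits in a block.

\begin{theorem}[Main result]\label{thm:main}
There is a constant $d$ such that the following holds. Consider a data structure for same-face queries in connected subdivisions with at most $N$ edges, in which every bounded face has at most $k\le N$ edges. Let $t_u$ and $t_q\geq 1$ be its expected amortized update and query costs, and let $\Lambda=\min\{k/t_q,\,N/M\}$. If $\Lambda\ge b^d$, then
\[
t_u=\Omega\left(\frac{\log\Lambda}{\log b}\right).
\]
This holds for structures that answer each query correctly with probability $2/3$. For structures that never err, it holds even if all bounded faces are $x$-monotone.
\end{theorem}

For words of $\Theta(\log N)$ bits, $M\le N^{1-\Omega(1)}$ and $B\le N^{o(1)}$, the theorem has the following consequences.
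\begin{enumerate}[(i)]
\item With unrestricted faces and $t_q\le N^{1-\Omega(1)}$, updates cost $\Omega(\log N/\log(B\log N))$. This is $\Omega(\log_BN)$ for $B\ge\log^{\Omega(1)}N$.
\item The restriction on faces cannot be removed from the theorem of~\cite{IKK19}, and without it their conjecture is false for every $\epsilon\le1/2$ and $B\ge(\log\log N)^3$. We do not decide the conjecture for faces of constant size.
\item If $t_u=o(1)$, then $t_q\ge k/(B\log N)^{O(1)}$. Up to this factor, a buffered structure can do no better than to walk around the face at query time.
\end{enumerate}

The proof passes through an auxiliary problem, the \emph{forest problem}. There are $c$ \emph{groups}, each consisting of $g$ complete $\beta$-ary trees of height $h$. Every non-root node $v$ holds a bit $x_v$, initially $0$, which is changed by the operation $\Set(v,x)$. A \emph{test} specifies a group $J$ and a tuple $Q$ of $g$ leaves, one in each tree of that group. Let $s_j\in\{0,\dots,h\}$ be the sum of the bits on the path to the chosen leaf of the $j$th tree. There are two kinds of test, both with one-bit answers:
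\begin{itemize}
\item $\Parity(J,Q)$ returns $(s_1+\dots+s_g)\bmod2$.
\item $\Verify(J,Q,a)$ receives \emph{claims} $a\in\{0,\dots,h\}^g$ and returns whether $a_j=s_j$ for all $j$.
\end{itemize}
A test can be answered by reading the $gh$ bits on its paths. In Section~\ref{sec:forest} we show that this is optimal.

\begin{theorem}[Forest problem]\label{thm:forest}
Suppose that the internal memory has $m<cg$ bits and that $\beta\ge\max\{2^{100},(12bh^3)^2\}$. Let $L=h^2c\beta^h$. For either kind of test there is a random sequence of $L$ tests and $gL/h$ \Set\ operations on which every data structure makes at least $ghL/100$ I/Os in expectation. Here each \Parity\ test may err with probability $1/3$, while \Verify\ must never err.
\end{theorem}

In Section~\ref{sec:geometry} we show that a whole test needs only one same-face query.

\begin{theorem}[Ring and strip subdivisions]\label{thm:geometry}
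For either kind of test, the forest problem can be simulated on a connected subdivision with $O(hcg\beta^h)$ edges, whose bounded faces are always simple polygons with $O(g\beta^h)$ edges. A \Set\ takes $O(h)$ updates. A test takes $O(g)$ updates and one same-face query. The vertices are fixed, have degree at most $4$, and have integer coordinates of size $O(hcg\beta^h)$. For \Verify, all bounded faces are $x$-monotone.
\end{theorem}

The main difficulty is in Theorem~\ref{thm:forest}. A chronogram argument simulates a query while knowing little about the updates of one time period, and so it must recognize the blocks written in that period. P\v{a}tra\c{s}cu and Thorup do this with Bloom filters and related dictionaries. They can afford them because each of their updates carries $\Theta(\log N)$ relevant bits. An update in our planar instances carries at most one, which is less than the filter would cost.

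We therefore never ask when a block was written. As in cell sampling~\cite{PTW10,L12} we take a random set of addresses, but we \emph{plant} the addresses used by the test in it. A fast test is well hidden in this set. On the other hand, we show that the set must reveal $\Omega(g\log\beta)$ bits about the test at most levels of the trees, and the chain rule adds up the levels. Planting of this kind is familiar from proofs of the spread lemma~\cite{MNSZ22}. The obstacle posed by one-bit answers has been addressed for other dynamic problems in~\cite{LWY18} and, very recently, in~\cite{K26,P26a,P26b}. We use none of these results and claim no priority for information-theoretic cell sampling as such.

Finally, Section~\ref{sec:upper} shows that Theorem~\ref{thm:main} is tight for $k=N$. It combines known ray-shooting structures with a variant of the level-balanced B-trees of~\cite{AABV99}.

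\begin{theorem}[Upper bound]\label{thm:upper}
Let $\log^2N\le B\le\sqrt M$ and $M\le N$. Point location in connected subdivisions can be solved in $O(N)$ space with $O(\log_B^2N)$ I/Os per query and $O(\log_BN)$ amortized I/Os per update. If vertex degrees are bounded, then for every $t_q$ with $\log_B^2N\le t_q\le N$ it can be solved with $O(t_q)$ I/Os per query and $O(1+\log_B\min\{N/t_q,N/M\})$ expected amortized I/Os per update.
\end{theorem}

\subsection{Notation and Preliminaries}

\paragraph{External Memory Model.} For the lower bound we use the cell-probe version of the model. The disk has at most $2^b$ blocks of $b\ge2$ bits, with arbitrary contents. Between operations the structure keeps $m\le Mb$ bits in internal memory. During an operation, computation and working space are free, and reading or writing a block costs one I/O. Queries may write. The structure has free access to a read-only random string.

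\paragraph{Amortization.} The initial subdivision may be preprocessed for free. A structure has costs $t_u$ and $t_q$ if every fixed sequence of $u$ updates and $q$ queries, started from a subdivision with $N_0$ edges, takes at most $(N_0+u)t_u+qt_q$ I/Os in expectation.

\paragraph{Entropy.} We write $[n]=\{1,\dots,n\}$, and $\log$ is binary. Entropy and mutual information are denoted by $H$ and $I$. Besides the chain rule and subadditivity we use two standard facts. Entropy is at most the expected length of any prefix-free encoding. For any fixed distribution $\pi$, $I(Q;C)$ is at most the expected Kullback--Leibler divergence of the law of $C$ given $Q$ from $\pi$.

\section{Overall Argument}\label{sec:overall}

We first derive Theorem~\ref{thm:main} from Theorems~\ref{thm:forest} and~\ref{thm:geometry}. We take $g$ so large that the single query of a test is negligible. The cost of the test then falls on the updates.

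\paragraph{The Parameters.} Let $d$ be a sufficiently large even constant, and put
\[
\beta=b^{d/2},\qquad h=\lfloor\log_\beta\Lambda\rfloor-1,\qquad g=\lceil200t_q\rceil,\qquad c=\lceil(m+1)/g\rceil .
\]
Since $\Lambda\ge\beta^2$, we have $h\ge1$ and $h\ge\frac13\log_\beta\Lambda$. Also $h\le\log N\le b$ and $m<cg\le m+g$. So the hypotheses of Theorem~\ref{thm:forest} hold.

\paragraph{Size of the Instance.} We have $\beta^h\le\Lambda/\beta$. The bounded faces in Theorem~\ref{thm:geometry} thus have $O(t_q\Lambda/\beta)=O(k/\beta)$ edges. The total number of edges is
\[
O\big(b\,(Mb+t_q)\Lambda/\beta\big)=O(b^2N/\beta).
\]
For large $d$ these are at most $k$ and $N$, respectively. The given structure therefore solves the forest problem. We use \Parity\ tests for the first claim of Theorem~\ref{thm:main} and \Verify\ tests for the monotone case.

\vspace{0.1cm}
\noindent\textit{Bounding the update cost:} Run the sequence of Theorem~\ref{thm:forest}. The initial subdivision has $O(hcg\beta^h)=O(gL)$ edges. The $gL/h$ \Set\ operations take $O(gL)$ updates, and the $L$ tests take $O(gL)$ updates and $L$ queries. Hence
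\[
O(gL)\cdot t_u+Lt_q\ \ge\ ghL/100 .
\]
Since $Lt_q\le ghL/200$, we get $t_u=\Omega(h)=\Omega(\log\Lambda/\log b)$. This proves Theorem~\ref{thm:main}.

\section{The Forest Problem}\label{sec:forest}

This section proves Theorem~\ref{thm:forest}. \emph{Level $i$} consists of the $n_i=cg\beta^i$ nodes of depth $i$, for $i\in[h]$. We write $Q=(Q_1,\dots,Q_h)$, where $Q_i\in[\beta]^g$ says which child each of the $g$ paths takes at depth $i$. Let $Q_{<i}=(Q_1,\dots,Q_{i-1})$.

\paragraph{The Sequence.} Let $L_i=h^2c\beta^i$, so that $L=L_h$. There are $L$ steps, numbered $\tau=0,\dots,L-1$. Step $\tau$ does the following.
\begin{enumerate}
\item For every $i$ such that $L_i$ divides $\tau$, it \emph{refreshes} level $i$: every node of the level is set to a new independent uniform bit.
\item It performs one test with independent uniform $J$ and $Q$. A \Verify\ test is given the true claims.
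\end{enumerate}
The number of \Set\ operations is $\sum_i(L/L_i)n_i=gL/h$.

Let $T_\tau$ be the expected cost of the test in step $\tau$. Let $K_{\tau,i}$ be the expected number of I/Os from the start of the latest refresh of level $i$ to the start of that test. Until the final summation we fix $\tau$, and $J,Q$ refer to its test.

\paragraph{Planting the Test.} The \emph{history} $\Gamma$ consists of the random string of the structure and all random choices of the sequence before the test. It is independent of $(J,Q)$ and determines the disk and the internal memory at the start of the test. The \emph{contents} of a block or of the memory always refer to this moment.

Given $\Gamma$ and $J$, let $P(q)$ be the set of addresses that the test accesses when $Q=q$, with the true claims in the case of \Verify. Let $R$ contain each disk address with probability $1/\beta$, independently of the other addresses and of everything else. Put
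\[
C=R\cup P(Q),\qquad I_i=I(Q_i;C\mid\Gamma,J,Q_{<i}).
\]

\begin{lemma}\label{lem:plant}
$\sum_{i=1}^hI_i\le T_\tau\log\beta$.
\end{lemma}
\begin{proof}
Fix $\Gamma$ and $J$, and let $\pi$ be the distribution of $R$. The event $R\cup P(q)=S$ requires that $P(q)\subseteq S$ and that $R$ agrees with $S$ outside $P(q)$. Hence
\begin{equation}\label{eq:likelihood}
\Pr[C=S\mid\Gamma,J,Q=q]=\pi(S)\,\beta^{|P(q)|}\,\mathbf 1[P(q)\subseteq S].
\end{equation}
The divergence of this law from $\pi$ is $|P(q)|\log\beta$. Averaging gives $I(Q;C\mid\Gamma,J)\le T_\tau\log\beta$. By the chain rule the left side equals $\sum_iI_i$.
\end{proof}

\paragraph{The View at One Level.} Now fix a level $i$ as well. Write $\Gamma=(X,E)$, where $X\in\{0,1\}^{n_i}$ holds the bits of the latest refresh of level $i$ and $E$ holds all other random choices. Then $X$ is uniform and independent of $(E,R,J,Q)$. Moreover, $E$ determines the current bits of all other levels, and it determines the disk just before that refresh.

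The pair $(J,Q_{<i})$ selects one node of depth $i-1$ in each of $g$ trees. Let $Y\in\{0,1\}^{[g]\times[\beta]}$ be the bits of their children. For $z\in[\beta]^g$ let $Y(z)=\bigoplus_jY_{j,z_j}$. Define the \emph{view}
\[
V=\big(E,\ J,\ Q_{<i},\ C,\ \text{the contents of the blocks in $C$ and of the memory}\big).
\]
The next two lemmas say that the view predicts $Y(Q_i)$ although it contains little information about $Y$.

\begin{lemma}\label{lem:view}
Given $V$, the variables $Q$ and $\Gamma$ are independent, and $I_i=g\log\beta-H(Q_i\mid V)$. Furthermore, there is a bit $A$, determined by $(V,Q)$, with $\Pr[A=Y(Q_i)]\ge2/3$.
\end{lemma}
\begin{proof}
We first show that for every $q$ the view determines whether $P(q)\subseteq C$ and, if so, the set $P(q)$. For \Parity, simulate the test on $q$ and stop if it accesses an address outside $C$. The simulation uses only true contents, so it is exact.

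For \Verify, run this simulation for every vector of claims. The structure never errs, so a run that stays inside $C$ and accepts must have the true claims. Conversely, if $P(q)\subseteq C$ then the run with the true claims stays inside $C$ and accepts. In that case the view also determines $s_1,\dots,s_g$.

By~\eqref{eq:likelihood} and Bayes' rule, the probability that $Q=q$ given $(\Gamma,J,Q_{<i},C)$ is proportional to
\[
\mathbf 1[q_{<i}=Q_{<i}]\;\mathbf 1[P(q)\subseteq C]\;\beta^{|P(q)|},
\]
which depends only on $V$. The tuples $(\Gamma,J,Q_{<i},C)$ and $(\Gamma,V)$ determine each other. Thus $Q$ is independent of $\Gamma$ given $V$, and $H(Q_i\mid\Gamma,J,Q_{<i},C)=H(Q_i\mid V)$. This gives the formula for $I_i$.

Finally, $P(Q)\subseteq C$ always holds. So from $(V,Q)$ we obtain $\sum_js_j\bmod2$, correctly with probability at least $2/3$. Subtracting the bits of the other levels, which are known from $E$, gives $A$.
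\end{proof}

\begin{lemma}\label{lem:deficit}
$H(Y\mid V)\ge(1-\gamma_{\tau,i})\,g\beta$, where
\[
\gamma_{\tau,i}=\frac{m+1+3bK_{\tau,i}/\beta}{n_i}+\frac{bT_\tau+gh}{g\beta}.
\]
\end{lemma}
\begin{proof}
Let $U$ be the contents of the memory and of the blocks in $R$. Given $(E,R)$, we encode $U$ as follows. Write the memory. For each block of $R$ that was written since the refresh began, write a $1$, its address and its contents. End with a $0$. Since $R$ is independent of the history,
\[
H(U\mid E,R)\le m+1+3bK_{\tau,i}/\beta=:\eta .
\]
Hence $H(X\mid E,R,U)\ge n_i-\eta$.

Regard $Q_{<i}$ as a vector in $(\Z_{\beta^{i-1}})^g$, and consider its orbit under adding multiples of $(1,\dots,1)$. As $Q_{<i}$ ranges over one orbit and $J$ over all groups, the corresponding arrays $Y$ partition $X$ into $n_i/(g\beta)$ parts. The pair $(J,Q)$ is uniform and independent of $(X,E,R,U)$. So subadditivity, applied to each orbit, gives
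\[
H(Y\mid E,R,U,J,Q)\ \ge\ \frac{g\beta}{n_i}\,(n_i-\eta).
\]

Let $W$ consist of the claims of the test, if any, followed by the contents of the blocks of $P(Q)$ in order of first access. The claims take at most $gh$ bits. Given $(E,U,J,Q)$ this encoding is prefix-free, because simulating the test tells us when it ends. So conditioning on $W$ lowers the entropy above by at most $gh+bT_\tau$. The simulation also yields $P(Q)$. Thus $V$ is a function of $(E,R,U,J,Q,W)$, and the lemma follows.
\end{proof}

An almost uniform array has few predictable parities, so the view must confine $Q_i$ to a small set. The following lemma makes this precise. It is a form of Chang's inequality, and we prove it in Appendix~\ref{app:chang} by the entropy argument of~\cite{IMR14}.

\begin{lemma}\label{lem:chang}
Let $\beta\ge2^{100}$. Let $Y\in\{0,1\}^{[g]\times[\beta]}$, $Z\in[\beta]^g$, $A\in\{0,1\}$ and $V$ be random variables such that $(Z,A)$ is independent of $Y$ given $V$. If $\Pr[A=Y(Z)]\ge2/3$ and $H(Y\mid V)\ge g\beta-g\sqrt\beta$, then $H(Z\mid V)\le\frac{49}{50}\,g\log\beta$.
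\end{lemma}

In our setting $Y$ is a function of $(\Gamma,V)$ and $(Q_i,A)$ is a function of $(Q,V)$. By Lemma~\ref{lem:view} they are independent given $V$. Lemmas~\ref{lem:view}--\ref{lem:chang}, with $Z=Q_i$, therefore give
\begin{equation}\label{eq:level}
\gamma_{\tau,i}\le\beta^{-1/2}\quad\Longrightarrow\quad I_i\ge\tfrac1{50}\,g\log\beta .
\end{equation}

\vspace{0.1cm}
\noindent\textit{Bounding the total cost:} We may assume that the expected total cost is at most $ghL$, since otherwise we are done. Then the average of $T_\tau$ over $\tau$ is at most $gh$. The refreshes of level $i$ divide the steps into periods of length $L_i$, and $K_{\tau,i}$ is at most the expected cost of the period containing $\tau$. So the average of $K_{\tau,i}$ over $\tau$ is at most $ghL_i=h^3n_i$. Also $n_i\ge(m+1)\beta$. Hence the average of $\gamma_{\tau,i}$ over all pairs $(\tau,i)$ is at most
\[
\frac{1+3bh^3+bh+h}{\beta}\ \le\ \frac{6bh^3}{\beta}\ \le\ \frac{1}{2\sqrt\beta}.
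\]
By Markov's inequality, at least $hL/2$ pairs satisfy the hypothesis of~\eqref{eq:level}. For all other pairs $I_i\ge0$. Summing Lemma~\ref{lem:plant} over $\tau$, we obtain
\[
\sum_\tau T_\tau\ \ge\ \frac{hL}{2}\cdot\frac g{50}=\frac{ghL}{100}.
\]
This proves Theorem~\ref{thm:forest}.

\section{Ring and Strip Subdivisions}\label{sec:geometry}

This section proves Theorem~\ref{thm:geometry}. We represent a sum by the displacement of a path through a sequence of shifts, an idea that goes back to~\cite{HRS96,HF98}. What we add are planar gadgets that read such a sum with $O(1)$ updates and pass the result on, so that a single face combines $g$ readings.

\paragraph{Rooms and Layers.} Both subdivisions contain polygons called \emph{rooms}, indexed by a position $t$ and a \emph{lane} $\ell$. \emph{Layer $t$} is a partial map $f_t$ on the lanes. Room $(t,\ell)$ is joined to room $(t+1,f_t(\ell))$ by deleting edges between them. Since each room is joined to at most one later room, the joins form a forest. We picture a token that starts in a room and follows the maps.

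The layers of a tree are listed by depth-first search. A non-root node $v$ contributes an \emph{opening} layer, then the layers of its children, then one or more \emph{closing} layers. If $v$ is a leaf, a single \emph{leaf layer} takes the place of the children. The last layer of each tree is an additional \emph{end layer}. Leaf layers are the identity except during a test.

The $g$ trees of a group are placed one after another, which gives $O(g\beta^h)$ layers. Consecutive groups are separated by a layer with the empty map. A test changes the $g$ chosen leaf layers, asks whether the first and the last room in lane $0$ of group $J$ lie in the same face, and restores the leaf layers. The answer is yes exactly if a token that enters the group in lane $0$ reaches its end in lane $0$.

\paragraph{The Ring.} For \Parity\ the lanes are $\Z_4$. Node $v$ has one opening layer and three closing layers, all equal to $\ell\mapsto\ell+x_v$. Together they shift by $0$. Let $\rho$ round up to an even lane:
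\[
\rho(0)=0,\qquad\rho(1)=2,\qquad\rho(2)=2,\qquad\rho(3)=0 .
\]
Every end layer is $\rho$, and a test sets the chosen leaf layers to $\rho$.

\vspace{0.1cm}
\noindent\textit{Correctness:} Suppose the token enters tree $j$ in an even lane $e$, and let $p=s_j\bmod2$. Subtrees that it has passed completely contribute $0$, so it reaches the chosen leaf layer in lane $e+s_j$. There $\rho$ adds $p$. The remaining opening and closing layers add $-s_j$, so it reaches the end layer in lane $e+p$ and leaves in the even lane $e+2p$. By induction it ends the group in lane $2\sum_js_j\bmod4$. This is $0$ exactly if the parity is $0$.

\vspace{0.1cm}
\noindent\textit{Embedding:} Let $u_0,\dots,u_{15}$ be the integer points on the boundary of $[-2,2]^2$, in cyclic order. For $r\ge1$ and $a\in\Z_{16}$, the \emph{cell} in row $r$ and column $a$ is the trapezoid with corners $ru_a$, $ru_{a+1}$, $(r+1)u_{a+1}$ and $(r+1)u_a$. We start with the subdivision into the central square and as many rows of cells as we need.

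For $t\ge1$, room $(t,\ell)$ is formed by merging the cells of column $4\ell-2t$ in rows $2t-1$, $2t$ and $2t+1$. Each layer maps $\ell$ to $\ell$ or $\ell+1$, if at all. For these two choices we use the cells of row $2t+1$ in columns $4\ell-2t-1$ and $4\ell-2t+1$ as \emph{corridors}. The first lies between rooms $(t,\ell)$ and $(t+1,\ell)$, and the second between rooms $(t,\ell)$ and $(t+1,\ell+1)$. We join two rooms by deleting the two edges that their corridor shares with them. To change a layer, we first undo its old joins and then make the new ones.

Rooms lie in even columns, and consecutive rooms of one column are separated by a cell. Corridors lie in odd rows and odd columns. So, as closed sets, the rooms are pairwise disjoint, and so are the corridors. A corridor meets only its own two rooms, each in one edge. After every single update, each bounded face is therefore the central square, a single cell, or a union of rooms and corridors of one group glued along edges in the pattern of a tree. In all cases it is a simple polygon with $O(g\beta^h)$ edges. These faces tile a square, so the subdivision is connected.

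\paragraph{The Strip.} For \Verify\ the lanes are $0,\dots,h+1$. Node $v$ has the opening layer $\ell\mapsto\ell+x_v$ and one closing layer $\ell\mapsto\ell-x_v$. Both are undefined where the value is out of range. An end layer maps $1$ to $0$ and is undefined elsewhere. Given the claim $a_j$, a test changes the chosen leaf layer of tree $j$ in two lanes: it maps $a_j$ to $a_j+1$, and it is undefined at $a_j+1$. All these maps are injective.

\vspace{0.1cm}
\noindent\textit{Correctness:} A token that enters tree $j$ in lane $0$ reaches the chosen leaf layer in lane $s_j$. If $s_j=a_j$, it gains one lane, stays within lanes $1,\dots,h+1$, reaches the end layer in lane $1$ and leaves in lane $0$. If $s_j=a_j+1$, it stops at the leaf layer. Otherwise it reaches the end layer in lane $0$ and stops there. So it passes the whole group exactly if all claims are true.

\vspace{0.1cm}
\noindent\textit{Embedding:} Let $\sigma_t=-1$ for closing and end layers, and $\sigma_t=+1$ for all others. Layer $t$ maps $\ell$ to $\ell$ or $\ell+\sigma_t$, if at all. Put $o_1=0$ and $o_{t+1}=o_t-\sigma_t$. Room $(t,\ell)$ is the hexagon with vertices
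\[
(0,0),\ (1,1),\ (2,1),\ (3,0),\ (2,-1),\ (1,-1),
\]
translated by $(2t,\,2\ell+o_t)$. The rooms form a part of the hexagonal tiling without holes. Room $(t,\ell)$ shares its two slanted right edges with rooms $(t+1,\ell)$ and $(t+1,\ell+\sigma_t)$, and a join deletes the shared edge. Again old joins are undone first.

Since the layers are injective, each bounded face is at all times a chain of hexagons at consecutive positions within one group. A vertical line meets at most two of them, and if it meets two then it passes through their shared edge. So the face is a simple $x$-monotone polygon with $O(g\beta^h)$ edges, and the subdivision is connected.

\vspace{0.1cm}
\noindent\textit{Bounding the size and the number of updates:} Both constructions have $O(cg\beta^h)$ layers and $O(h)$ edges per layer. The bounds on coordinates and degrees are immediate. A \Set\ changes at most four layers, which takes $O(h)$ updates. A test changes and restores two lanes in each of $g$ layers, which takes $O(g)$ updates. This proves Theorem~\ref{thm:geometry}.

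\section{Matching the Update Bound}\label{sec:upper}

This section proves Theorem~\ref{thm:upper}. Since $B\ge\log^2N$, we may assume that $B$ exceeds any fixed constant.

\paragraph{Our Approach.} We use the ray-shooting structure of~\cite{IKK19} with $\epsilon=1/2$. For $B\le\sqrt M$ it has $O(N)$ space, query cost $O(\log_B^2N)$ and amortized update cost $O((\log_BN)/\sqrt B)=O(1)$. For the first claim of the theorem, the structure of~\cite{ABR12} also suffices.

Every edge has two sides. In a connected subdivision, the sides around each face form one cyclic list. We represent the sides by items from a pool of $n=2N$ items, and store the two item numbers with each edge. A ray-shooting query then gives an item in the list of the query face. If the ray hits nothing, we use the outer side at the leftmost vertex. We find it in a buffered dictionary~\cite{BF03} of the edges, ordered by endpoint and angle, which costs $O(1)$ amortized I/Os per update and $O(\log_BN)$ per search.

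An update changes $O(1)$ links of the lists. To find them we need the neighbors of the edge around its two endpoints. This takes $O(\log_BN)$ I/Os in the dictionary, or $O(1)$ expected I/Os in a hash table of the vertices if degrees are bounded. It remains to compute a name for the list that contains a given item. Let $D=\lfloor\sqrt B\rfloor$ and $r_j=n(4/D)^j$.

\begin{lemma}\label{lem:lists}
Let $\lambda\ge0$ be an integer with $r_\lambda\ge1$. Linear and cyclic lists on $n$ items can be stored in $O(n)$ space so that adding or removing a link takes $O(\lambda+1)$ amortized I/Os, and naming the list of an item takes $O(\lambda+r_\lambda)$ I/Os. With $O(r_\lambda)$ words of internal memory, naming takes $O(\lambda+1)$ I/Os.
\end{lemma}

Take the least $\lambda$ with $r_\lambda\le\max\{t_q,M/B\}$. Then $r_\lambda\ge1$, because $M/B\ge D$, and $\lambda=O(1+\log_B\min\{N/t_q,N/M\})$. So Theorem~\ref{thm:upper} follows from the lemma. As in~\cite{AABV99}, the point of the proof is to rewrite parent pointers only in bulk.

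\begin{proof}[Proof of Lemma~\ref{lem:lists}]
The given items form level $0$. For $j<\lambda$, each list of level-$j$ items is cut into \emph{runs} of at most $D$ consecutive items. Runs are written in \emph{pages} of $O(D)$ words, each holding at most $2D$ items. A run that is a whole list may be marked \emph{closed}, with a bit telling whether it is cyclic. Every other run is an item of level $j+1$, and these items form lists in the induced order.

Each level-$j$ item has a record in an array $A_j$. For $j<\lambda$ the record points to the page containing the item. For $j=\lambda$ it points to the two neighbors of the item. A run that is not closed and its record point to each other.

\textit{Naming.} Climb from the item. At a closed run, return its level and first item. At level $\lambda$, traverse the list and return its least item. The traversal is free if $A_\lambda$ is in memory.

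\textit{Updates.} First reopen the one or two lists involved: if the climb ends at a closed run, extend it to level $\lambda$ by runs of one item in new pages. To add a link, link the two ancestors at level $\lambda$.

To remove the link leaving $x$, climb through the ancestors $x=x_0,x_1,\dots,x_\lambda$. We carry a sequence $F_j$ of at most two new items that belong directly after $x_j$, with $F_0$ empty. Split the run of $x_j$ after $x_j$, and leave both parts in their page. The first part remains $x_{j+1}$. Write $F_j$ as a run in a new page. This run and the second part, where nonempty, form $F_{j+1}$. At level $\lambda$, insert $F_\lambda$ after $x_\lambda$ and remove the link leaving $x_\lambda$. On each level an update takes $O(1)$ I/Os and creates at most three items and $O(1)$ pages.

\textit{Rebuilding.} Level $j\ge1$, followed by all higher levels, is rebuilt once $\lceil r_j\rceil$ updates have passed since it was last built. We cut the lists of level $j-1$ into as few runs as possible and close the lists with a single run. We pack the runs so that every page but the last holds at least $D$ items. Afterwards $|A_j|\le2|A_{j-1}|/D$. By induction $|A_j|\le6r_j+3\lceil r_j\rceil\le12r_j$ at all times, and the items of level $j-1$ occupy $O(r_j)$ pages. This gives the space and naming bounds.

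To write out the lists of level $j-1$ in order, we follow pointers downward from level $\lambda$ and from the closed runs. This takes $O(1)$ I/Os for each page and for each item of level at least $j$, so $O(r_j)$ in total. The pointers in $A_{j-1}$ are then set by sorting the pairs (item, page). This takes $O(1+(r_{j-1}/B)\log n)=O(r_j)$ I/Os, because $D\log N\le B$. The costs of the higher levels decrease geometrically. Each level thus adds $O(1)$ amortized I/Os per update.
\end{proof}

\section{Concluding Remarks}

For the parameters of Table~\ref{tab:results}, the amortized update cost of point location in connected subdivisions is $\Theta(\log_BN)$ for every query cost from $O(\log_B^2N)$ up to $N^{1-\Omega(1)}$. Ray-shooting and dictionaries admit updates that are a factor $B^{1-\epsilon}$ cheaper, so the whole gap is due to identifying the face.

Our lower bound does not apply to ray-shooting or to faces of constant size, and we leave the conjecture of~\cite{IKK19} undecided there. Two further questions are whether convex subdivisions with large faces admit subconstant updates, and at which power of $B$ the face size starts to matter. We made no attempt to optimize the constant $d$.

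\appendix
\section{Predictable Parities}\label{app:chang}

\begin{proof}[Proof of Lemma~\ref{lem:chang}]
For a value $v$ of $V$ and $z\in[\beta]^g$, let
\[
\delta_v=g\beta-H(Y\mid V=v),\qquad \alpha_v(z)=\big|\E[(-1)^{Y(z)}\mid V=v]\big| .
\]
Put $S_v=\{z:\alpha_v(z)\ge1/6\}$ if $\delta_v\le10g\sqrt\beta$, and $S_v=\emptyset$ otherwise.

\vspace{0.1cm}
\noindent\textit{$Z$ often lies in $S_V$.} By conditional independence,
\[
\E[\alpha_V(Z)]\ \ge\ \E\big[(-1)^{A\oplus Y(Z)}\big]\ \ge\ 1/3 .
\]
Since $\alpha_V(Z)\le1$, this gives $\Pr[\alpha_V(Z)\ge1/6]\ge1/5$. Markov's inequality gives $\Pr[\delta_V>10g\sqrt\beta]\le1/10$. Hence $\Pr[Z\in S_V]\ge1/10$.

\vspace{0.1cm}
\noindent\textit{$S_v$ is small.} Suppose $S_v\neq\emptyset$. Identify $z$ with the array in $\mathbb F_2^{[g]\times[\beta]}$ that has ones exactly at the positions $(j,z_j)$. Then $Y(z)$ is the inner product of $Y$ and $z$. Let $r$ be the dimension of the span of $S_v$. Choose $r$ independent elements of $S_v$ and extend them to a basis of the whole space. The $g\beta$ inner products of $Y$ with this basis determine $Y$.

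By Pinsker's inequality, a bit with bias at least $1/6$ has entropy at most $1-1/(72\ln2)\le1-1/50$. Subadditivity gives $H(Y\mid V=v)\le g\beta-r/50$, and so $r\le50\delta_v\le500g\sqrt\beta$.

A subspace of dimension $r$ projects injectively onto some set of $r$ coordinates. Suppose $r_j$ of these lie in row $j$. An element of $S_v$ has a single one in row $j$, so its projection on that row takes at most $r_j+1$ values. By the inequality of arithmetic and geometric means,
\[
|S_v|\ \le\ \prod_j(r_j+1)\ \le\ (1+r/g)^g\ \le\ (1+500\sqrt\beta)^g\ \le\ \beta^{3g/5},
\]
where the last step uses $\beta^{1/10}\ge1024$.

\vspace{0.1cm}
\noindent\textit{The entropy of $Z$.} Revealing whether $Z\in S_V$ costs at most one bit. Therefore
\[
H(Z\mid V)\ \le\ 1+g\log\beta-\tfrac1{10}\cdot\tfrac25\,g\log\beta\ \le\ \tfrac{49}{50}\,g\log\beta ,
\]
because $g\log\beta\ge100$.
\end{proof}

\end{document}
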